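\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Cosmetic surgery on knots from a torus bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ichihara, Jong and Masai proved, with the help of a computer, that two surgeries
on a hyperbolic knot along inequivalent slopes can produce oppositely oriented
copies of one hyperbolic manifold. We give a short proof by hand.
Our knot is built from a periodic orbit of a $2\times2$ integer matrix,
and its two slopes are told apart by homology modulo $7$.
\end{abstract}

\maketitle
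\tableofcontents

\section{Introduction}\label{sec:intro}

Two Dehn surgeries on a knot in a closed oriented $3$-manifold are called
\emph{chirally cosmetic} if they produce the same manifold with opposite
orientations. Such a pair is \emph{exotic} if the two slopes are
\emph{inequivalent}, meaning that no self-homeomorphism of the knot exterior,
orientation-preserving or not, carries one to the other.

Mathieu \cite{Mathieu} found exotic pairs on the trefoil.
Bleiler, Hodgson and Weeks \cite{BHW} found one on a hyperbolic knot, producing
lens spaces, and conjectured that the knot and the surgered manifolds cannot all
be hyperbolic. Ichihara and Jong, with Masai, disproved this
\cite[Theorem 5.1]{IJM}. They pass from a band move to a surgery diagram by the
Montesinos trick, and then certify hyperbolicity and the inequivalence of the
slopes by computer. Recently Ren \cite{Ren} obtained infinitely many examples,
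even in $S^3$. He starts from a link with a $48$-crossing diagram, whose
hyperbolicity and symmetry group are again certified by computer.

In both proofs the hard step is to exclude unexpected symmetries of a hyperbolic
manifold, and it is done by computing a canonical triangulation.
Here we choose the example so that first homology already excludes them.
No diagram, triangulation or symmetry group is needed, and the longest
calculation is cubing a $2\times2$ matrix.

Section~\ref{sec:prelim} fixes notation and states the general facts we use.

Section~\ref{sec:main} contains the example and the whole proof.
The homeomorphism between the two surgeries comes from a symmetry which reverses
orientation and permutes an odd number of cusps cyclically. That idea is not
new: it is the mechanism found for the knot $9_{27}$ in \cite[Section 5]{IJM},
in the form given to it by Ren \cite[Construction 2.1]{Ren}.
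What we add is the use of a torus bundle and the homological obstruction.
The latter is modelled on the residues modulo $7$ of the slopes $18$ and $19$
in the example of \cite{BHW}.

Section~\ref{sec:variation} is a supplement. It shows how to obtain either of two
further features of the example in \cite{IJM}, namely a chiral exterior and
slopes at distance one.

\begin{remark}
The existence theorem in \cite{IJM} is stated together with an explicit knot.
We prove it with a different explicit knot, and do not re-certify theirs.
Nor do we recover Ren's refinement that the knot can be taken in $S^3$.
\end{remark}

\section{Dehn surgery, homology and hyperbolicity}\label{sec:prelim}

\subsection{Dehn surgery}

Given a basis $\mu,\lambda$ of the first homology of a boundary torus and an
integer $r$, the \emph{slope $r$} is the one represented by $r\mu+\lambda$.
If $W$ has three boundary tori, then $W(a,b,c)$ denotes its Dehn filling along the
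slopes $a,b,c$, and a dot marks a torus left unfilled. We write $-M$ for $M$ with
the opposite orientation, and $\cong$ for orientation-preserving homeomorphism.
A compact manifold is \emph{hyperbolic} if its interior has a complete hyperbolic
metric of finite volume, and a knot is hyperbolic if its exterior is.

\subsection{Homology}

We use two standard consequences of duality, valid over any field $\F$.

\begin{itemize}
\item[(H1)] If $X$ is a compact oriented $3$-manifold bounded by one torus, then the
kernel of $H_1(\partial X;\F)\to H_1(X;\F)$ is one-dimensional.
We call it the \emph{$\F$-kernel} of $X$.
\item[(H2)] Let $W$ be the exterior of an oriented link $\bigcup K_i$, with meridians
$\mu_i$, in a closed oriented $3$-manifold $N$. Then the $\mu_i$ span the kernel of
$H_1(W;\F)\to H_1(N;\F)$, and $\sum f([K_i])\,\mu_i=0$ in $H_1(W;\F)$ for every
linear map $f\colon H_1(N;\F)\to\F$.
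\end{itemize}

For (H2), use the exact sequence $H_2(N)\to H_2(N,W)\to H_1(W)\to H_1(N)$.
The meridian disks $D_i$ are a basis of the second term, and the Poincar\'e dual
of $f$ maps to $\sum f([K_i])D_i$.

\subsection{Hyperbolicity}

Besides Mostow--Prasad rigidity, we use the following theorems.

\begin{itemize}
\item[(G1)] The mapping torus of a pseudo-Anosov homeomorphism of a punctured surface
is hyperbolic (Thurston; see \cite{Otal}).
\item[(G2)] Outside a finite set of slopes on each cusp, filling some or all cusps of an
orientable hyperbolic $3$-manifold gives a hyperbolic manifold. As all the filling
slopes tend to infinity, the shapes of the unfilled cusps tend to the original
ones (Thurston \cite[Chapter 5]{Thurston}).
\item[(G3)] Such a filling is hyperbolic whenever all the filling slopes have length
greater than $6$ on the boundaries of disjoint embedded horoball neighborhoods of
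the cusps (Agol \cite{Agol} and Lackenby \cite{Lackenby}, with geometrization
\cite{MorganTian}).
\end{itemize}

In Section~\ref{sec:main}, (G3) serves only to replace ``$n$ large'' by ``$n\ge6$''.

\section{Cosmetic surgery from a torus bundle}\label{sec:main}

\subsection{The link}

Let the matrix
\[
A=\begin{pmatrix}2&1\\7&3\end{pmatrix},\qquad \det A=-1,
\]
act on the torus $T=\R^2/\Z^2$. It permutes the three points $p_i=(2^i/7,\,0)$,
$i=0,1,2$, cyclically. Indices are read modulo $3$. Put
\[
N=T\times[0,1]\,/\,(x,1)\sim(A^6x,0),
\]
and let $W$ be the exterior of the three knots $K_i=\{p_i\}\times[0,1]$ in $N$.

As in \cite{Fried}, we form $W$ by replacing each $p_i$ with its circle of tangent
directions. This circle, oriented counterclockwise, is the meridian $\mu_i$.
Fix an eigenvector $v$ for the positive eigenvalue of $A$. The direction of $v$ at
$p_i$, multiplied by $[0,1]$, closes up to a longitude $\lambda_i$.

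The map $g(x,s)=(Ax,s)$ is an orientation-reversing self-homeomorphism of $W$, and
\begin{equation}\label{eq:g}
g(\mu_i)=-\mu_{i+1},\qquad g(\lambda_i)=\lambda_{i+1}.
\end{equation}
In particular, $g^3$ negates every $\mu_i$ and fixes every $\lambda_i$.

\begin{lemma}\label{lem:homology}
The following relations hold.
\begin{enumerate}
\item In $H_1(W;\Q)$: \ $\mu_0+\mu_1+\mu_2=0$ and $\lambda_1=\lambda_2$.
\item In $H_1(W;\F_7)$: \ $\mu_1=2\mu_0$, \ $\mu_2=4\mu_0$ and
$\lambda_0+2\lambda_1+4\lambda_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $A^3=\left(\begin{smallmatrix}57&26\\182&83\end{smallmatrix}\right)$ has
trace $140$ and determinant $-1$, so $A^6-I=140A^3$. Hence
\[
H_1(N)=\Z t\oplus\Z^2/(A^6-I)\Z^2=\Z t\oplus(\Z/140)^2,
\]
where $t$ is the class of $\{0\}\times[0,1]$. Let $\alpha$ be the segment from $0$ to
$(2^i/7,0)$. The boundary of $\alpha\times[0,1]$ shows that $[K_i]-t$ is the class
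of the cycle $A^6\alpha-\alpha$ in the fiber. Thus
\[
[K_i]=t+2^iw,\qquad w=(A^6-I)(1/7,0)=(20,0)\in(\Z/140)^2 .
\]
From now on we need only that
\begin{equation}\label{eq:w}
\text{$w$ is torsion, and $t,w$ are linearly independent in $H_1(N;\F_7)$.}
\end{equation}

The fiber of $W$ gives $\mu_0+\mu_1+\mu_2=0$ over $\Z$. Over $\F_7$, (H2) with
$f(t)=0$ and $f(w)=1$ gives $\mu_0+2\mu_1+4\mu_2=0$ as well. Solving these two
equations modulo $7$, we get $\mu_1=2\mu_0$ and $\mu_2=4\mu_0$.

Now let $x=\lambda_2-\lambda_1$ over $\Q$, or $x=\lambda_0+2\lambda_1+4\lambda_2$ over
$\F_7$. The image of $x$ in the homology of $N$ is $2w=0$ in the first case and
$7t+21w=0$ in the second. By (H2), $x$ is a combination of meridians, so $g^3x=-x$.
It is also a combination of longitudes, so $g^3x=x$. Therefore $x=0$.
\end{proof}

\subsection{The knot}

For a positive integer $n$, put
\[
X_n=W(\,\cdot\,,-n,n),\qquad M_n=X_n(n)=W(n,-n,n).
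\]
Let $J_n\subset M_n$ be the core of the first filling solid torus. Its exterior is
$X_n$, on whose boundary we use the basis $\mu=\mu_0$, $\lambda=\lambda_0$.

\begin{theorem}\label{thm:main}
Some hyperbolic knot has an exotic pair of chirally cosmetic surgeries whose results
are hyperbolic. Explicitly, if $n\ge6$ is not divisible by $7$, then
\begin{enumerate}
\item $X_n(n)\cong-X_n(-n)$,
\item the slopes $n$ and $-n$ on $\partial X_n$ are inequivalent, and
\item the knot $J_n$ and the closed manifolds $X_n(\pm n)$ are hyperbolic.
\end{enumerate}
\end{theorem}

Thus $J_6$, like the knot of \cite{IJM}, refutes the following statement.

\begin{conjecture}[{\cite[Section 4]{BHW}}]
Two fillings of a one-cusped hyperbolic $3$-manifold along inequivalent slopes are
never homeomorphic hyperbolic manifolds.
\end{conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By \eqref{eq:g}, the map $g$ extends to $W(a,b,c)\cong-W(-c,-a,-b)$.
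Take $(a,b,c)=(n,-n,n)$.

\smallskip
(2) In $H_1(X_n)$ we have $\lambda_1=n\mu_1$ and $\lambda_2=-n\mu_2$.
Lemma~\ref{lem:homology} then gives
\begin{align*}
n\mu&=-n\mu_1-n\mu_2=\lambda_2-\lambda_1=0 &&\text{over }\Q,\\
\lambda&=-2n\mu_1+4n\mu_2=12n\mu=-2n\mu &&\text{over }\F_7.
\end{align*}
By (H1), the $\Q$-kernel of $X_n$ is spanned by $\mu$, and the $\F_7$-kernel by
$2n\mu+\lambda$.

A self-homeomorphism $h$ of $X_n$ preserves both kernels. From the first,
$h(\mu)=\pm\mu$, and so $h(\lambda)\in\pm\lambda+\Z\mu$. Hence $h$ acts on integer
slopes by
\[
r\longmapsto\varepsilon r+c,\qquad \varepsilon=\pm1,\quad c\in\Z .
\]
From the second, this map preserves the residue class of $2n$ modulo $7$.
It therefore preserves $r-2n$ modulo $7$ up to sign.
For $r=n$ and $r=-n$ this quantity is $-n$ and $-3n$, and $3n\not\equiv\pm n\pmod 7$.
So $h$ does not take one of these slopes to the other.

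\smallskip
(3) The eigenvalues of $A$ are $(5\pm\sqrt{29})/2$. So $A^6$ is Anosov on $T$, and
pseudo-Anosov on $T\setminus\{p_0,p_1,p_2\}$. By (G1), $W$ is hyperbolic, and (G2)
gives (3) for all large $n$. This already proves the first sentence of the theorem.

For the bound $n\ge6$, realize $g$ by an isometry, using rigidity. Expand a
$g$-invariant family of cusp neighborhoods until a tangency first occurs. By
symmetry, every cusp takes part in one. In the upper half-space, lift a given cusp
neighborhood to the region above height $1$. It touches a horoball of diameter $1$,
whose translates have disjoint interiors. Hence $\mu_i$ and $\lambda_i$ have length
at least $1$. They are orthogonal, since $g^3$ negates one and fixes the other.
So the slopes $\pm n$ have length at least $\sqrt{n^2+1}>6$ on every cusp.
Shrink the neighborhoods slightly and apply (G3).
\end{proof}

\section{Chirality and integral surgery}\label{sec:variation}

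Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Chirality}

\begin{proposition}
If $n$ is large and not divisible by $7$, then $X_n$ has no orientation-reversing
self-homeomorphism.
\end{proposition}

\begin{proof}
In the proof of (2), such a map would have $\varepsilon=-1$, and hence
$c\equiv4n\not\equiv0\pmod7$. Up to an overall sign, it sends $\mu$ to $-\mu$ and
$\lambda$ to $c\mu+\lambda$. By rigidity it preserves the Euclidean inner product of
the cusp, so $c=-2\langle\mu,\lambda\rangle/\langle\mu,\mu\rangle$.
As $\mu$ and $\lambda$ are orthogonal in $W$, the right side tends to $0$ when
$n\to\infty$, by (G2). For large $n$ it cannot be a nonzero integer.
\end{proof}

\subsection{Integral surgery}

The slopes $\pm n$ are at distance $2n$. A double branched cover of the case $n=1$
brings the distance down to one.

\begin{proposition}
There is a hyperbolic knot in a closed hyperbolic $3$-manifold $M$ with an integral
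surgery which produces $-M$ and whose slope is inequivalent to the meridian.
\end{proposition}

\begin{proof}
Take a positive integer $k\equiv1\pmod{14}$, and define $N$, $W$ and $X_1$ with
$A^{6k}$ in place of $A^6$. Since $A^{6k}-I$ is nonsingular and
$A^{6k}=(I+140A^3)^k\equiv A^6\pmod{49}$, statement \eqref{eq:w} still holds, and so
does Lemma~\ref{lem:homology}. Thus the $\Q$- and $\F_7$-kernels of $X_1$ are
spanned by $\mu$ and $2\mu+\lambda$.

The double covers of $T$ branched at $0,p_0,p_1,p_2$ form an affine space over
$H^1(T;\F_2)$. As $\det(A-I)=-5$ is odd, $A$ fixes one of them. So $A$ lifts to a
homeomorphism $a$ of that cover, which commutes with the covering involution
$\iota$. Let $V_k$ be the mapping torus of the pseudo-Anosov map
$\iota a^{6k}=(\iota a^6)^k$, with the points over the $p_i$ replaced by circles as
before. It is a double branched cover of $W$, and $(x,s)\mapsto(ax,s)$ lifts $g$.

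The two directions over $v$ at $p_i$ are fixed by $a^6$ and exchanged by $\iota$.
Hence $\lambda_i$, like $\mu_i$, does not lift to a loop. The first homology of the
$i$-th boundary torus of $V_k$ is therefore identified with the sublattice that has
basis $\lambda_i+\mu_i$, $\lambda_i-\mu_i$. In other words, the slopes $\pm1$ lift
to slopes at distance one. Put $Y=V_k(\,\cdot\,,-1,1)$. The lift of $g$ gives
$Y(1)\cong-Y(-1)$.

The covering extends to a map $Y\to X_1$, which is an isomorphism on the first
homology of the boundary over $\Q$ and $\F_7$. By (H1), the kernels of $Y$ are also
spanned by $\mu$ and $2\mu+\lambda$. So a self-homeomorphism of $Y$ acts on the slopes
$r\mu+\lambda$, $r$ odd, by a map $r\mapsto\pm r+c$ which preserves the class of $2$
modulo $7$. As before, it cannot take $1$ to $-1$.

Finally, $V_1$ is hyperbolic by (G1), and the $k$-fold covering $V_k\to V_1$ sends
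$\lambda_i\pm\mu_i$ to $k\lambda_i\pm\mu_i$. On the preimages of fixed cusp
neighborhoods of $V_1$, the slopes $\pm1$ are therefore longer than $6$ when $k$ is
large. Then $Y$ and $Y(\pm1)$ are hyperbolic by (G3). The core of the filling
$M=Y(1)$ is the required knot.
\end{proof}

\end{document}
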